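\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\newcommand{\ci}{c_\infty}
\newcommand{\sm}{\setminus}

\title{Density of Graphs Excluding Disjoint Complete Minors:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ci(lK_r)$ be the limit, as $n\to\infty$, of the largest number of edges
per vertex in an $n$-vertex graph without $l$ disjoint $K_r$ minors. Kapadia,
Norin and Qian proved that the equality
$$\ci(lK_r)=l(r-1)-1$$
holds for $l\ge C\log r/\log\log r$ and fails for $l\le c\log r/\log\log r$,
where $c,C>0$ are absolute constants. We give a short proof of both statements.
The only results we quote are the sunflower lemma and Mader's theorem that
excluding a minor bounds the density. For large $r$ the proof allows any
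$c<1/2$.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple, and logarithms are natural. A graph
$G$ has $v(G)$ vertices and $e(G)$ edges, and its \emph{density} is
$e(G)/v(G)$. It is \emph{$H$-minor-free} if no sequence of deletions and edge
contractions turns it into $H$. Thomason~\cite{Tho08} introduced the
\emph{asymptotic extremal function}
$$\ci(H)=\lim_{n\to\infty}\max\{e(G)/n \;:\; v(G)=n,\ G\text{ is $H$-minor-free}\}$$
and studied it for $H=lK_r$, the graph with $l$ components isomorphic to $K_r$.

A \emph{model of $K_r$} in $G$ consists of $r$ disjoint non-empty sets of
vertices, its \emph{bags}, each inducing a connected subgraph and every two
joined by an edge. Having an $lK_r$ minor is the same as having $l$ disjoint
models of $K_r$. In a bipartite graph at most one bag of a model avoids a given
side. Hence $K_{l(r-1)-1,n}$ is $lK_r$-minor-free for $r\ge2$, and
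\begin{equation}\label{e:trivial}
\ci(lK_r)\ge l(r-1)-1.
\end{equation}
For $l=1$ this bound is far from the truth, as Kostochka~\cite{Kos84} and
Thomason~\cite{Tho84} showed that $\ci(K_r)=\Theta(r\sqrt{\log r})$.
Thomason~\cite{Tho08} proved that it is attained once $l\ge 20\ci(K_r)$.
Kapadia, Norin and Qian located the transition up to a constant factor.

\begin{thm}[Kapadia, Norin and Qian~{\cite[Theorem 1.7]{KNQ}}]\label{t:main}
There are constants $c,C>0$ such that the following hold for all integers
$r\ge2$ and $l\ge1$.
\begin{description}
\item[a)] If $l\le c\log r/\log\log r$, then $\ci(lK_r)>l(r-1)-1$.
\item[b)] If $l\ge C\log r/\log\log r$, then $\ci(lK_r)=l(r-1)-1$.
\end{description}
\end{thm}

Our purpose is to give a simpler proof of Theorem~\ref{t:main}. We obtain its
two parts in the following forms.

\begin{thm}\label{t:lower}
For every $0<c<1/2$ there is $r_0$ such that $\ci(lK_r)\ge lr$ whenever
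$r\ge r_0$ and $1\le l\le c\log r/\log\log r$.
\end{thm}

\begin{thm}\label{t:upper}
There is an absolute constant $l_1$ such that, if $l\ge l_1$, $r\ge2$ and
$l\log l\ge250\log r$, then every $lK_r$-minor-free graph $G$ satisfies
$$e(G)\le (l(r-1)-1)v(G)+O_{l,r}(1).$$
\end{thm}

The overall plan is that of~\cite{KNQ}: one studies many small pieces attached
to a common set $S$, and asks how many vertices of $S$ a piece needs in order to
form a $K_r$ minor. We simplify each of the three main steps.

The first step is to find the pieces. In~\cite{KNQ} they come from a structural
lemma of Eppstein~\cite{Epp10}, which rests on the separator theorem of Alon,
Seymour and Thomas~\cite{AST90}. They are then made dense, while keeping most of
their edges to $S$, by an argument combining the theorems of Menger and Hall
with a lemma of Reed and Wood~\cite{RW16}. We replace all of this by
Lemma~\ref{l:pieces}. Our pieces are neighborhoods of vertices in a minimal
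graph, as in the classical argument of Mader~\cite{Mad68}. The new point is to
select these vertices by a degree count in which neighbors of large degree are
counted twice. The pieces are then automatically dense and miss few edges to
$S$.

The second step is to find a complete minor using a piece and a clique in $S$.
In~\cite{KNQ} a model supplied by the Kostochka--Thomason theorem is enlarged
and reconnected, and small pieces are treated separately. We adapt the method of
Alon, Krivelevich and Sudakov~\cite{AKS23}, who add one random bag at a time,
and regard the vertices of the clique as bags that have already been built. The
resulting Lemma~\ref{l:extend} covers pieces of all sizes, and the
Kostochka--Thomason theorem is not needed.

The third step is the construction for part a). As in~\cite{KNQ}, we glue copies
of a random graph along $S$. However, our pieces are cliques on about $r/4$
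vertices. They are too small to meet most of the bags of a model, so we only
have to consider adjacencies between bags and single vertices of $S$.

The tools of~\cite{KNQ} also give finer estimates of $\ci(lK_r)-lr$ below the
transition, which we do not reprove.

Section~\ref{s:pieces} contains the structural lemma. In Section~\ref{s:lower}
we prove Theorem~\ref{t:lower} and deduce Theorem~\ref{t:main} a). The lemma on
extending cliques appears in Section~\ref{s:extend}, and Section~\ref{s:upper}
combines the two lemmas to prove Theorems~\ref{t:upper} and~\ref{t:main} b). We
close with a question in Section~\ref{s:remarks}.

\section{Light vertices, sunflowers and Mader's argument}\label{s:pieces}

We write $N(v)$ for the set of neighbors of a vertex $v$, and
$N[v]=N(v)\cup\{v\}$. We begin with the two classical results that we quote.

\begin{thm}[Mader~\cite{Mad67}]\label{t:mader}
For every graph $H$, the densities of $H$-minor-free graphs are bounded.
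\end{thm}

\begin{lem}[Erd\H{o}s and Rado~\cite{ER60}]\label{l:sunflower}
Let $p,q$ be positive integers. Among more than $q!\,p^q$ distinct sets of size
$q$ there are $p+1$ whose pairwise intersections are all equal.
\end{lem}

Let $m(H)$ be the least integer $m\ge0$ such that $e(G)-m\,v(G)$ is bounded
above over all $H$-minor-free graphs $G$. It exists by Theorem~\ref{t:mader},
and $\ci(H)\le m(H)$. The next lemma provides all the structure we need.

\begin{lem}\label{l:pieces}
Let $H$ be a graph with $m=m(H)\ge1$, and let $l\ge1$. There exist an integer
$a\ge0$, an $H$-minor-free graph $G$, and pairwise disjoint sets of vertices
$S,\{v_1\},\dots,\{v_l\},A_1,\dots,A_l$ of $G$ such that for every $i$
\begin{description}
\item[(i)] $|A_i|=a$ and $|S|+a\ge m$,
\item[(ii)] $S$ is a clique, and $v_i$ is adjacent to every vertex of
$S\cup A_i$,
\item[(iii)] $|(S\cup A_i)\sm N[u]|\le a/2$ for every $u\in A_i$.
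\end{description}
\end{lem}

\begin{proof}
Fix $b$ so that $e(G)\le m\,v(G)+b$ for all $H$-minor-free $G$, and fix an
integer $p\ge l+m$ so that
$$\theta:=\frac1p+\frac1{2m+1}<\frac1{2m}.$$
Let $M$ be large in terms of $m$, $b$ and $p$. By the definition of $m(H)$, some
$H$-minor-free graph $G$ has $e(G)\ge(m-1)v(G)+M$. Choose one with $n=v(G)$
minimum, and note that $n\ge\sqrt M$. By minimality, deleting a vertex or
contracting an edge loses at least $m$ edges. That is,
\begin{equation}\label{e:mader}
\deg(v)\ge m\quad\text{and}\quad |N(v)\cap N[u]|\ge m
\qquad\text{for all }v\in V(G),\ u\in N(v).
\end{equation}

Let $Z$ be the set of vertices of degree at least $p$, so $|Z|\le2e(G)/p$. For
$v\notin Z$ put
$$w(v)=\deg(v)+|N(v)\cap Z|,$$
and call $v$ \emph{light} if $w(v)\le2m$. Every edge contributes at most $2$ to
$\sum_{v\notin Z}w(v)$, so at most $2e(G)/(2m+1)$ vertices outside $Z$ are not
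light. The number of light vertices is therefore at least
$$n-2\theta e(G)\ge(1-2m\theta)n-2\theta b,$$
which tends to infinity with $M$.

If $v$ is light then $|N[v]|\le2m+1$, and so at most $2m+1$ vertices $u$ have
$N[u]=N[v]$. As $M$ is large, Lemma~\ref{l:sunflower} gives distinct light
vertices $v_1,\dots,v_{p+1}$ of equal degree and a set $S$ with
$N[v_i]\cap N[v_j]=S$ for all $i\ne j$. Each vertex of $S$ is adjacent to at
least $p$ of the $v_i$. Thus $S\subseteq Z$, and in particular no $v_i$ lies in
$S$. Put $A_i=N(v_i)\sm S$. The sets $A_i\cup\{v_i\}$ are pairwise disjoint, and
the common size $a$ of the $A_i$ satisfies
$$a+|S|=\deg(v_i)\ge m,\qquad a+2|S|\le w(v_i)\le2m.$$
The first inequality gives (i). The second, together with~\eqref{e:mader}, gives
(iii), since for $u\in A_i$
$$|N(v_i)\sm N[u]|\le a+|S|-m\le a/2.$$
Finally, $|S|\le m\le p-l$, so we can contract a different vertex $v_j$ with
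$j>l$ into each vertex of $S$. This makes $S$ a clique, so that (ii) holds, and
preserves (i) and (iii).
\end{proof}

\section{A construction with no $lK_r$ minor}\label{s:lower}

In this section we attach many cliques to a set $S$, omitting a few of the edges
at random. The use of the AM-GM inequality below follows~\cite[Lemma 5.1]{KNQ},
where this type of estimate is traced back to Bollob\'as, Catlin and
Erd\H{o}s~\cite{BCE80}.

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Fix $\beta$ with $c<\beta<1/2$. We assume that $r$ is large in terms of $c$ and
$\beta$, and note that $l=o(\log r)$ uniformly in the given range. Let
$$a=\lfloor r/4\rfloor,\qquad k=\lceil\beta a/l\rceil,\qquad\delta=1/\log r.$$
Form a graph $F$ from a clique $A$ of size $a$ and an independent set $S$ of
size $l(r-k)$ by joining each pair in $A\times S$ independently with probability
$1-\delta$. We claim that with positive probability
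\begin{description}
\item[(F1)] at most $2\delta alr$ pairs in $A\times S$ are non-adjacent, and
\item[(F2)] for all disjoint $X_1,\dots,X_k\subseteq A$, fewer than $r/2$
vertices of $S$ have a neighbor in every $X_i$.
\end{description}
By Markov's inequality (F1) has probability at least $1/2$. For (F2), note that
$k\ge r/\log r$ and $\delta^{a/k}\ge\delta^{l/\beta}\ge r^{-c/\beta}$, so that
$k\delta^{a/k}\ge6\log r$. Fix $X_1,\dots,X_k$. Since $\sum_i|X_i|\le a$, the
AM-GM inequality shows that a given vertex of $S$ has a neighbor in every $X_i$
with probability
$$\prod_{i=1}^k\bigl(1-\delta^{|X_i|}\bigr)
\le\exp\Bigl(-\sum_{i=1}^k\delta^{|X_i|}\Bigr)
\le\exp\bigl(-k\delta^{a/k}\bigr)\le r^{-6}.$$
These events are independent for distinct vertices of $S$. There are at most
$(k+1)^a\le r^r$ choices of $X_1,\dots,X_k$ and at most $2^{lr}\le r^r$ subsets
of $S$. So (F2) fails with probability at most $r^{2r}(r^{-6})^{r/2}<1/2$,
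proving the claim.

Fix $F$ satisfying (F1) and (F2), and let $G_t$ consist of $t$ copies of $F$
that share $S$ and are otherwise disjoint. By (F1), the limit of the density of
$G_t$ as $t\to\infty$ is at least
$$\frac{a-1}2+l(r-k)-2\delta lr\ge lr+\Bigl(\frac12-\beta\Bigr)a-o(r)\ge lr.$$
It remains to show that $G_t$ is $lK_r$-minor-free. As $|S|=l(r-k)$, it is
enough to show that every model of $K_r$ in $G_t$ uses more than $r-k$ vertices
of $S$.

Suppose that some model uses at most $r-k$. Then at least $k$ bags avoid $S$.
The bags avoiding $S$ are connected and pairwise adjacent, so they all lie in a
single copy $A'$ of $A$. At least $r-a\ge3r/4$ bags avoid $A'$, and each of them
meets $S$. Together they contain at most $r$ vertices of $S$, so at least
$2\cdot3r/4-r=r/2$ of them contain exactly one. Every edge leaving $A'$ ends in
$S$, so this one vertex has a neighbor in each bag contained in $A'$. This
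contradicts (F2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} a)]
Take $r_0$ from Theorem~\ref{t:lower} with $c=1/3$. Then decrease $c>0$ until
$c\log r/\log\log r<1$ for all $2\le r<r_0$, making the statement vacuous for
these $r$.
\end{proof}

\section{Extending a clique}\label{s:extend}

We now show how a dense set $A$ completes a clique $T$ to a model of $K_r$.
Sampling each new bag at random and connecting it by short paths is the method
of~\cite{AKS23}. We dispense with the highly connected subgraph used there by
passing to a component at every step.

\begin{lem}\label{l:extend}
Let $r,s$ be positive integers, and let $\delta>0$ satisfy
\begin{equation}\label{e:cond}
r(3\delta)^s+\frac{(2/3)^s}{\delta}\le1.
\end{equation}
Let $A$ be a set of $a$ vertices of a graph $G$ with $|A\sm N[u]|\le a/2$ for
every $u\in A$. Let $T$ be a clique, possibly empty, which is disjoint from $A$
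and in which every vertex has at most $\delta a$ non-neighbors in $A$. If
$$|T|+\left\lceil\frac a{30s}\right\rceil\ge r,$$
then $G[A\cup T]$ has a $K_r$ minor.
\end{lem}

\begin{proof}
We may assume that $|T|<r$. For $j=0,1,\dots,r-|T|$ we find a model of
$K_{|T|+j}$ in $G[A\cup T]$ and a set $R\subseteq A$, disjoint from its bags,
such that
\begin{description}
\item[(R1)] for each bag, at most $\delta a$ vertices of $R$ have no neighbor in
it, and
\item[(R2)] $R$ and all the sets $N[u]\cap R$ with $u\in R$ have size at least
$a/2-5sj$.
\end{description}
For $j=0$ take the vertices of $T$ as bags, and $R=A$.

Suppose that we have such a model and set for some $j<r-|T|$. Then $j<a/(30s)$,
so $a/2-5sj>a/3$. Let $W$ be the vertex set of any component of $G[R]$. For
$u\in W$ we have $N[u]\cap W=N[u]\cap R$, and hence
\begin{equation}\label{e:W}
a\ge|W|\ge|N[u]\cap W|\ge a/2-5sj>a/3.
\end{equation}
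In particular $G[W]$ has diameter at most $5$. Otherwise it would contain three
vertices $u$ at pairwise distance at least $3$, and the three sets $N[u]\cap W$
would be disjoint.

Sample $s$ vertices of $W$ uniformly and independently, and let $X$ be the set
of sampled vertices. By (R1) and~\eqref{e:W}, a given bag has no neighbor in $X$
with probability at most $(3\delta)^s$. A given $u\in W$ has
$N[u]\cap X=\emptyset$ with probability at most $(2/3)^s$. By Markov's
inequality, there are more than $\delta a$ such vertices $u$ with probability at
most $(2/3)^s/\delta$. As there are fewer than $r$ bags, \eqref{e:cond} allows
us to fix $X$ so that every bag has a neighbor in $X$, and $N[u]$ meets $X$ for
all but at most $\delta a$ vertices $u\in W$.

Join one vertex of $X$ to the others by shortest paths in $G[W]$. This gives a
connected set $B$ with $X\subseteq B\subseteq W$ and $|B|\le5s$. Add $B$ to the
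model and replace $R$ by $W\sm B$. Then (R1) holds by the choice of $X$, and
(R2) holds for $j+1$ by~\eqref{e:W}.
\end{proof}

\section{Proof of Theorems~\ref{t:upper} and~\ref{t:main} b)}\label{s:upper}

If the pieces from Lemma~\ref{l:pieces} are large, each has a $K_r$ minor of its
own. Otherwise we apply Lemma~\ref{l:extend} to half of them. This saves enough
vertices of $S$ to complete each remaining $v_i$ to a clique of size $r$.

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Throughout, $l$ exceeds a sufficiently large absolute constant, and
$2\le r\le l^{l/250}$. We must show that $m(lK_r)\le l(r-1)-1$. Suppose not, and
let $a,G,S,v_i,A_i$ be given by Lemma~\ref{l:pieces} for $H=lK_r$. By (i) we
have $|S|\ge l(r-1)-a$. By (iii), each $A_i$ satisfies the hypothesis on $A$ in
Lemma~\ref{l:extend}. We reach a contradiction by finding $l$ disjoint models of
$K_r$ in $G$.

Suppose first that $a\ge rl^{2/3}$. Let $s=\lfloor l^{2/3}/30\rfloor$ and
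$\delta=2(2/3)^s$. Then
$$r(3\delta)^s\le l^{l/250}\,6^s(2/3)^{s^2}\le1/2,$$
because $s^2$ has order $l^{4/3}$. So~\eqref{e:cond} holds. As $a/(30s)\ge r$,
Lemma~\ref{l:extend} with $T=\emptyset$ gives a model of $K_r$ in each $G[A_i]$,
as required.

Suppose now that $a<rl^{2/3}$. Let
$$s=\lfloor l/60\rfloor,\qquad\delta=\tfrac13l^{-1/4},\qquad
h=\lceil l/2\rceil,\qquad k=\lceil2a/l\rceil.$$
The left side of~\eqref{e:cond} is at most $l^{l/250-s/4}+3l^{1/4}(2/3)^s$,
which tends to zero as $l\to\infty$. So~\eqref{e:cond} holds again. We have
$2a/l\le r/2\le r-1$, and hence $k\le r-1$. Moreover $hk\ge a$, and therefore
\begin{equation}\label{e:S}
|S|\ge h(r-1-k)+(l-h)(r-1).
\end{equation}
Call a vertex of $S$ \emph{$i$-bad} if it has more than $\delta a$ non-neighbors
in $A_i$. By (iii), at most $a^2/2$ pairs in $A_i\times S$ are non-adjacent. So
the number of $i$-bad vertices is at most
\begin{equation}\label{e:bad}
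\frac a{2\delta}\le\frac32\,rl^{11/12}\le(l-h)(r-1).
\end{equation}
By~\eqref{e:S} and~\eqref{e:bad} we can choose, one after another, disjoint sets
$S_1,\dots,S_h\subseteq S$ of size $r-1-k$ such that $S_i$ contains no $i$-bad
vertex. By~\eqref{e:S}, the rest of $S$ contains disjoint sets
$S_{h+1},\dots,S_l$ of size $r-1$.

Each $T_i=S_i\cup\{v_i\}$ is a clique by (ii). For $i>h$ it has $r$ vertices.
For $i\le h$ it has $r-k$ vertices, each with at most $\delta a$ non-neighbors
in $A_i$. Since $k\le\lceil a/(30s)\rceil$, Lemma~\ref{l:extend} applies to
$A_i$ and $T_i$. Thus each of the $l$ disjoint graphs $G[A_i\cup T_i]$ contains
a model of $K_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} b)]
By~\eqref{e:trivial}, only the upper bound is needed. Let $C=\max\{l_1,500\}$.
If $r\ge3$ then $x=\log r>1$ and $0<\log x\le\sqrt x$. So $l\ge Cx/\log x$
implies $l\ge C\sqrt x$. Hence $l\ge l_1$ and
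$$l\log l\ge\frac{Cx}{\log x}\cdot\frac{\log x}2\ge250\log r,$$
and Theorem~\ref{t:upper} applies.

For $r=2$ we have $m(lK_2)\le l-1$ for every $l$. Indeed, otherwise
Lemma~\ref{l:pieces} would give an $lK_2$-minor-free graph with $l$ disjoint
edges: match each $v_i$ into $A_i$ if $a\ge1$, and into $S$ if $a=0$.
\end{proof}

\section{Concluding remarks}\label{s:remarks}

The error term in Theorem~\ref{t:upper} does not depend on $v(G)$. A bounded
error term also follows from Theorem~\ref{t:main} b) and a general theorem of
Kapadia and Norin~\cite{KN20} on the extremal functions of minor-closed classes.
That theorem relies on deep results of graph minor theory, whereas here the
bound comes directly from Lemma~\ref{l:pieces}.

Let $l_0(r)$ be the least positive integer such that~\eqref{e:trivial} is an
equality for all $l\ge l_0(r)$. Theorem~\ref{t:lower} shows that
$l_0(r)\ge(1/2-o(1))\log r/\log\log r$. We made no attempt to optimize the
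constant in Theorem~\ref{t:upper}, and we do not know whether the construction
can be improved.

\begin{que}
Is $l_0(r)=\left(\frac12+o(1)\right)\log r/\log\log r$?
\end{que}

\end{document}
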